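# A short proof of the factorization of matroid determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briand, Kayser and Weigert factored the generalized matroid determinants $E_{L,-k}$, $k\ge2$, by bounding each exponent from below and then matching total degrees. We give a direct proof. Viewed as a polynomial in one variable, $E_{L,-k}$ is split into linear factors by Poisson's formula, and each exponent can be read off from a tangent cone. No degree of a dual variety is needed. The same argument proves their two conjectures on the remaining powers of $L$.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero, and let $I=\{0,\dots,n\}$. Let $A=(a_{mi})$ be a $(d+1)\times(n+1)$ matrix of rank $r=d+1$ with nonzero columns $a_i$. Write $V\subseteq K^I$ for its row space, $L=\mathbb P(V)$, and $M$ for its matroid. Let $c$ be the number of connected components of $M$. The unsigned Möbius invariant and the beta invariant are denoted by $\mu^+$ and $\beta$.

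Flats are taken to be nonempty. For a flat $F$, let $V_F\subseteq K^F$ and $V^F\subseteq K^{I\setminus F}$ be the image and kernel of the projection $V\to K^F$. They realize $M|F$ and $M/F$, and have dimensions $r_F=\operatorname{rk}F$ and $s_F=r-r_F$. We regard $L_F=\mathbb P(V_F)$ as lying in a coordinate subspace of $\mathbb P^n$.

Products and powers of vectors are coordinatewise, and $V^\circ$ is the set of vectors in $V$ with no zero coordinate. For $j\ne0$, let $L^j$ be the closure of $\{[w^j]:w\in V^\circ\}$. Define
$$E_{L,j}(z)=\operatorname{Res}_{L^j}(f_0,\dots,f_d),\qquad f_m(y)=\sum_{i\in I}a_{mi}z_iy_i,$$
where $\operatorname{Res}_Y$ is the Chow form of $Y$, viewed as a function of $d+1$ linear forms. If the affine cone over the dual variety of $Y$ is a hypersurface, $\Delta(Y)$ denotes its irreducible equation. Identities between these polynomials are understood up to a nonzero scalar. In particular, row operations on $A$ do not change $E_{L,j}$.

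**Theorem 1** (Briand–Kayser–Weigert [2, Theorem 1.1]). *For $k\ge2$, the factorization of $E_{L,-k}$ into powers of distinct irreducible polynomials is*
$$E_{L,-k}=\prod_{F\text{ connected flat}}\Delta(L_F^{1-k})^{m_F},\qquad m_F=k^{s_F-c+1}\mu^+(M/F).$$
*Moreover, $m_F$ is the multiplicity of $L^{-k}$ along $L_F^{-k}$.*

The last sentence is misprinted in [2] with $L^{-k+1}$ in place of $L^{-k}$. The proof there, and the conjecture it settles, concern $L^{-k}$.

### Previous work

For $k=2$, Matsubara-Heo and Telen [9] introduced this polynomial, found its radical, and conjectured that the exponents are local multiplicities [9, Conjecture 7.1]. The only proof of Theorem 1 that I know is the one in [2]. It has four stages:

1. Determine the radical.
2. Bound the exponents below by local multiplicities, through a chain of inequalities on the Chow incidence variety.
3. Compute these multiplicities étale-locally.
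4. Force equality by comparing degrees, using a Möbius inversion identity.

That proof relies on two theorems from the separate paper [1], which uses tropical geometry: the dual of $L^{1-k}$ is a hypersurface exactly when $M$ is connected, and its degree is then $k^d\beta(M)$. Borovik and Briand [3] gave another proof of the degree formula for $k=2$, by degeneration.

### What is new

We compute the factors and their exact exponents at the same time. This removes stages 1, 2 and 4 and all dependence on [1]. The connectedness criterion gets a one-paragraph proof, and the degree formula becomes a corollary. The only result about reciprocal linear spaces that we use without proof is the standard description (F1) below.

The argument also proves Conjectures 4.3 and 4.5 of [2], which to my knowledge were open.

**Theorem 2.**

*(a) $E_{L,-1}=\prod_{F\text{ connected flat}}\big(\sum_{i\in F}z_i\big)^{\beta(M|F)\,\mu^+(M/F)}$.*

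*(b) If $M$ is connected and $k\ge1$, then $E_{L,k}=\Delta(L^{k+1})$. This polynomial has degree $(d+1)k^d$.*

### Standard facts

Besides generic smoothness and the projection formula, the proof of Theorem 1 uses the following four facts.

**(F1)** (Proudfoot–Speyer [12].) The variety $X=L^{-1}$ has degree $\mu^+(M)$. It is the disjoint union, over the flats $F$, of the smooth strata
$$X_F=\{[w^{-1}:0]:w\in V_F^\circ\}\cong\mathbb P(V_F^\circ).$$

**(F2)** (Poisson's formula; see [4, §1.3].) Suppose that linear forms $f_1,\dots,f_d$ cut a $d$-dimensional projective variety $Y$ in finitely many points $q$, with intersection multiplicities $i(q)$. Fix coordinate vectors for these points. Then
$$\operatorname{Res}_Y(f_0,f_1,\dots,f_d)=\gamma\prod_qf_0(q)^{i(q)},$$
where $\gamma\neq0$ does not depend on $f_0$.

**(F3)** ([8, Corollary 12.4].) Let $p$ be a point of a $d$-dimensional affine variety $Y$. Let $g_1,\dots,g_d$ be polynomials vanishing at $p$ to orders $\kappa_1,\dots,\kappa_d$. Suppose their lowest-order terms at $p$ have no common zero on the tangent cone of $Y$ other than its vertex. Then their intersection multiplicity on $Y$ at $p$ is $\kappa_1\cdots\kappa_d\operatorname{mult}_pY$.

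**(F4)** ([10, Theorem 14.8].) Let $(R,\mathfrak m)$ be a Noetherian local domain of dimension $s$ and multiplicity $e(R)$. If $N$ is a finite $R$-module of rank $\delta>0$, then $\operatorname{length}(N/\mathfrak m^jN)\sim\delta\,e(R)\,j^s/s!$ as $j\to\infty$.

## 2. Three lemmas

The first lemma is contained in the work of Dey, Görlach and Kaihnsa [6].

**Lemma 3.** *For $j\neq0$, the map $\mathbb P(V^\circ)\to L^j$, $[w]\mapsto[w^j]$, has degree $|j|^{c-1}$.*

*Proof.* The vectors with the same $j$-th power as $w$ are the vectors $\zeta w$ with $\zeta^j=(1,\dots,1)$. For general $w\in V$, we have $\zeta w\in V$ if and only if $\zeta V=V$. This says that $V$ is the direct sum of its intersections with the eigenspaces of $\operatorname{diag}(\zeta)$, that is, $\zeta$ is constant on each component of $M$. There are $|j|^c$ such $\zeta$, hence $|j|^{c-1}$ up to scalars. ∎

Let $C_F\subseteq K^{I\setminus F}$ be the closure of $\{v^{-1}:v\in(V^F)^\circ\}$. By (F1), it is a cone of degree $\mu^+(M/F)$. For $F=I$ it is a point, and $\mu^+(M/F)=1$. The tangent cone in the next lemma was found by Sanyal, Sturmfels and Vinzant [13, Theorem 24]. The substitution in the proof is that of Elias, Proudfoot and Wakefield [7, Theorem 3.3].

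**Lemma 4.** *Let $p\in X_F$, and work in an affine chart $x_e=1$ with $e\in F$. The tangent cone of $X$ at $p$ is $T_pX_F\times C_F$. The multiplicity of $X$ at $p$, and along $X_F$, is $\mu^+(M/F)$.*

*Proof.* Choose a linear map $\sigma:K^F\to K^{I\setminus F}$ such that
$$V=\{(w,v+\sigma(w)):w\in V_F,\ v\in V^F\}.$$
Let $\tau$ be the rational map that fixes the coordinates $x_F=(x_i)_{i\in F}$ and sends
$$x_i\longmapsto\frac{x_i}{1+x_i\,\sigma_i(x_F^{-1})}\qquad(i\notin F).$$
Replacing $\sigma$ by $-\sigma$ gives its inverse, so $\tau$ is an isomorphism near $p$. It fixes $X_F$ pointwise, and its derivative at $p$ is the identity. Since
$$\tau(w^{-1},v^{-1})=(w,v+\sigma(w))^{-1},$$
it carries $X_F\times C_F$ onto $X$ near $p$. The claims follow, because $X_F$ is smooth and the multiplicity of a cone at its vertex is its degree. ∎

For an integer $k\ne0$ and a flat $F$, consider, as in [9], the incidence variety
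$$Y_F=\Big\{([w],z)\in\mathbb P(V_F^\circ)\times K^I:\ \sum_{i\in F}z_iw_i^{-k}a_i=0\Big\}.$$
It is a vector bundle of rank $n+1-r_F$ over $\mathbb P(V_F^\circ)\cong X_F$, so it is irreducible of dimension $n$. The closure $\nabla_F$ of its image in $K^I$ is therefore an irreducible **proper** subvariety. Membership in $\nabla_F$ depends only on $z_F$. The equation of $Y_F$ can be rewritten as
$$z_F=w^ku\quad\text{for some }u\in V_F^\perp.\tag{1}$$

Part (a) below is the Horn–Kapranov-type parametrization of [9]. Part (b) was proved in [1] for $k\geq2$. Part (c) is the usual biduality argument.

**Lemma 5.** *Let $k\ne0,1$.*

*(a) $\nabla_F$ is the affine cone over the dual variety of $L_F^{1-k}$.*

*(b) $\nabla_F$ is a hypersurface if and only if $F$ is connected.*

*(c) If $F$ is connected, then $Y_F\to\nabla_F$ is birational, and $\Delta_F:=\Delta(L_F^{1-k})$ involves exactly the variables $z_i$ with $i\in F$.*

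*Proof.* The coordinates outside $F$ play no role, so we may assume $F=I$.

(a) For general $w$, the tangent space to the cone over $L^{1-k}$ at $w^{1-k}$ is $w^{-k}V$. Its annihilator is $w^kV^\perp$, as in (1).

(b) If $M$ is disconnected, then $\nabla_I$ is a product of two proper subvarieties, so it has codimension at least two.

Suppose $M$ is connected. Choose a basis $B$ of $M$, and write $w_j=\sum_{i\in B}b_{ij}w_i$ for $w\in V$ and $j\notin B$. The functions $t_i=w_i$ for $i\in B$ and $t_j=u_j$ for $j\notin B$ are coordinates on $V\times V^\perp$. In these coordinates, (1) reads
$$z_i=-t_i^k\sum_{j\notin B}b_{ij}t_j\quad(i\in B),\qquad z_j=t_j\Big(\sum_{i\in B}b_{ij}t_i\Big)^k\quad(j\notin B).$$
The bipartite graph on $I$ with an edge $ij$ whenever $b_{ij}\neq0$ is connected, since otherwise $V$ would split. Renumber $I$ so that every $e>0$ has a neighbour smaller than $e$, and let $e'$ be its smallest neighbour. In the lexicographic order with $t_0>\dots>t_n$, the leading monomial of $z_e$ is $t_e^kt_{e'}$ or $t_et_{e'}^k$. (For a quotient of polynomials, take the quotient of the leading monomials.) The exponent vectors of these $n$ monomials form a triangular system, so they are linearly independent. Thus distinct monomials in $z_1,\dots,z_n$ have distinct leading monomials in $t$. Hence $z_1,\dots,z_n$ are algebraically independent, and $\dim\nabla_I=n$.

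(c) Differentiating $z=w^ku$ in a direction $(\dot w,\dot u)\in V\times V^\perp$ gives
$$\langle w^{1-k},\dot z\rangle=k\langle\dot w,u\rangle+\langle w,\dot u\rangle=0.$$
At a general point, the vectors $\dot z$ fill the tangent hyperplane of $\nabla_I$. So the gradient of $\Delta_I$ at $z$ is a nonzero multiple of $w^{1-k}$. In particular, $\Delta_I$ involves every variable. Also $[w^{1-k}]$ is a rational function of $z$, and by Lemma 3 so is $[w]$. ∎

## 3. Proof of Theorem 1

Steps 1 and 2 hold for all $k\ge1$.

Fix a general $z'=(z_1,\dots,z_n)$, and let $z$ run over the line $\ell=K\times\{z'\}$. After row operations, $a_0=(1,0,\dots,0)^T$. Put
$$g_m(x)=f_m(x^k)=\sum_ia_{mi}z_ix_i^k.$$
The key point is that **only $g_0$ involves $z_0$**. Let
$$Z=\{x\in X:g_1(x)=\dots=g_d(x)=0\}=\Big\{x\in X:\sum_{i\ge1}z_ix_i^ka_i\in Ka_0\Big\},$$
and let $Z_F=Z\cap X_F$.

### Step 1. The set $Z$ is finite and lies in the chart $x_0=1$

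Suppose $0\notin F$. Since $F$ is a flat, $a_0$ is not in the span of the $a_i$ with $i\in F$. A point of $Z_F$ would therefore satisfy $\sum_{i\in F}z_ix_i^ka_i=0$, which gives $z\in\nabla_F$. This is impossible because $z_F$ is general. So $Z_F=\emptyset$.

Suppose $0\in F$. Rows $1,\dots,d$ of $A$ are a basis of $\{w\in V:w_0=0\}$, which contains $V^F$. Without changing the ideal $(g_1,\dots,g_d)$, we may assume that rows $r_F,\dots,d$ are a basis of $V^F$. Then $g_{r_F},\dots,g_d$ vanish on $X_F$. The remaining equations define a map
$$X_F\times K^n\to K^{r_F-1},\qquad(x,z')\mapsto(g_1,\dots,g_{r_F-1}).$$
For each $x$, this map is linear and surjective in $z'$, so it is a submersion. Apply generic smoothness to the projection of its zero set to $K^n$. Since $\dim X_F=r_F-1$, we find that
$$dg_1,\dots,dg_{r_F-1}\ \text{ form a basis of }T_p^*X_F\ \text{ for every }p\in Z_F.\tag{2}$$
In particular, $Z_F$ is finite.

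### Step 2. The exponents

Let $p\in Z_F$, and keep the rows chosen in Step 1. The $s_F$ polynomials $g_{r_F},\dots,g_d$ are forms of degree $k$ in the coordinates $x_i$, $i\notin F$. These coordinates vanish at $p$, so the forms are their own lowest-order terms.

These forms are exactly the full system of equations attached to $V^F$ in place of $V$. By (F1), a nonzero common zero in $C_F$ would put $(z_i)_{i\notin F}$ in one of the proper subvarieties $\nabla_G$ attached to $V^F$. As these $z_i$ are general, there is no such zero.

Now let $(\xi,\eta)\in T_pX_F\times C_F$ be a common zero of the lowest-order terms of $g_1,\dots,g_d$. We have just seen that $\eta=0$, and then $\xi=0$ by (2). By Lemma 4 and (F3), the intersection multiplicity of $g_1,\dots,g_d$ on $X$ at $p$ is
$$i(p)=k^{s_F}\mu^+(M/F).$$

The morphism $\phi:X\to L^{-k}$, $x\mapsto x^k$, is finite, and it has degree $\delta=k^{c-1}$ by Lemma 3. The forms $f_1,\dots,f_d$ cut $L^{-k}$ in the finite set $\phi(Z)$, and the projection formula gives $\delta\,i(q)=\sum_{\phi(p)=q}i(p)$. Normalize each $p\in Z$ by $p_0=1$. Then $g_0(p)=z_0-\theta(p)$ for some $\theta(p)\in K$, and (F2) gives
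$$E_{L,-k}^{\,\delta}\big|_\ell=\gamma\prod_{F\ni0}\ \prod_{p\in Z_F}\big(z_0-\theta(p)\big)^{k^{s_F}\mu^+(M/F)},\qquad\gamma\in K^\times.\tag{3}$$

### Step 3. The factors

Let $k\geq2$ and $0\in F$. The points of $Y_F$ lying over $\ell$ are exactly the pairs $\big(p,(\theta(p),z')\big)$ with $p\in Z_F$. Moreover, $\ell$ avoids any prescribed closed subset of $K^I$ of codimension at least two, since the projection of such a set to $K^n$ is not dense.

If $F$ is disconnected, then $\ell$ avoids $\nabla_F$ by Lemma 5(b), so $Z_F=\emptyset$.

If $F$ is connected, then by Lemma 5(c), $\ell$ meets $\nabla_F$ only inside a dense open set over which $Y_F\to\nabla_F$ is an isomorphism. So $\theta$ is a bijection from $Z_F$ onto the set of roots of $\Delta_F|_\ell$. These roots are simple, because $\Delta_F$ is irreducible and $z'$ is general. Hence $\prod_{p\in Z_F}(z_0-\theta(p))$ equals $\Delta_F|_\ell$ up to a scalar.

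For connected $F$ with $0\notin F$, the restriction $\Delta_F|_\ell$ is a nonzero constant. So (3) says that the rational function
$$E_{L,-k}^{\,\delta}\Big/\prod_{F\text{ connected}}\Delta_F^{\,k^{s_F}\mu^+(M/F)}$$
is nonzero and independent of $z_0$. Any other index can play the role of $0$, so this function is constant. The irreducible polynomials $\Delta_F$ are pairwise distinct by Lemma 5(c). Taking $\delta$-th roots gives the factorization in Theorem 1.

### Step 4. The exponent is the local multiplicity

This step shortens the computation in [2, §3.2] by working at generic points.

Let $F$ be connected. Let $(R,\mathfrak m)\subseteq(S,\mathfrak n)$ be the local rings of $L^{-k}$ and $X$ at the generic points of $L_F^{-k}$ and $X_F$. Both have dimension $s=s_F$. The finite map $\phi$ preserves supports of vectors, so the second point is the only preimage of the first. Thus $S$ is a finite $R$-module of rank $\delta$. The residue fields agree, by Lemma 3 applied to $V_F$, so lengths over $R$ and over $S$ agree.

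In a chart $x_e=1$ with $e\in F$, setting the coordinates outside $F$ to zero retracts $X$ onto $\overline{X_F}$, and likewise $L^{-k}$ onto $L_F^{-k}$. These coordinates therefore generate the ideals of the two subvarieties. Hence
$$\mathfrak n=(x_i:i\notin F),\qquad\mathfrak mS=(x_i^k:i\notin F).$$
Comparing monomials gives $\mathfrak n^{k(j+n)}\subseteq\mathfrak m^jS\subseteq\mathfrak n^{kj}$ for all $j$. Since $e(S)=\mu^+(M/F)$ by Lemma 4, it follows that
$$\operatorname{length}(S/\mathfrak m^jS)\sim\mu^+(M/F)\,(kj)^s/s!.$$
Now (F4) gives $\delta\,e(R)=k^s\mu^+(M/F)$, that is, $e(R)=m_F$. This completes the proof of Theorem 1. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

**Proof of Theorem 2(a).** We use (3) with $k=\delta=1$. For $p\in Z_F$, the point $z=(\theta(p),z')$ satisfies (1), so $\sum_{i\in F}z_i=\langle w,u\rangle=0$ at that point. Hence
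$$z_0-\theta(p)=\sum_{i\in F}z_i\quad\text{on }\ell.$$
The equations of $Z_F$ say that $w$ is a critical point of $\sum_{i\in F\setminus\{0\}}z_i\log w_i$ on the affine arrangement complement $\{w\in V_F^\circ:w_0=1\}$. By the theorem of Orlik and Terao [11], for general $z'$ the number of critical points is the absolute value of the Euler characteristic of this complement, namely $\beta(M|F)$. Their theorem is stated over $\mathbb C$ and holds over $K$ by the Lefschetz principle. The number $\beta(M|F)$ is zero when $F$ is disconnected [5].

So the ratio of the two sides of (a) is nonzero and independent of $z_0$. By symmetry, it is constant. ∎

**Proof of Theorem 2(b).** The morphism $L\to L^k$ is finite, and it is birational by Lemma 3. We repeat the argument of Section 3 with $L$ in place of $X$, so that $Z=\{x\in L:g_1=\dots=g_d=0\}$.

Let $G$ be a nonempty proper flat. The points of $L$ whose zero coordinates are exactly those in $G$ form a set of dimension $r-r_G-1$. At each such point, the equations impose at least $\operatorname{rk}(I\setminus G)-1$ independent linear conditions on $z'$. Since $M$ is connected, $\operatorname{rk}(I\setminus G)>r-r_G$. So for general $z'$, none of these points lies in $Z$.

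Thus $Z\subseteq\mathbb P(V^\circ)$. The submersion argument of Step 1 shows that $Z$ is finite and that every $i(p)$ equals $1$. By (F2),
$$E_{L,k}|_\ell=\gamma\prod_{p\in Z}\big(z_0-\theta(p)\big).$$
Apply Lemma 5 with $F=I$ and with $-k$ in place of $k$. The argument of Step 3 then gives $E_{L,k}=\Delta(L^{k+1})$. The degree of this polynomial is $(d+1)\deg L^k=(d+1)k^d$. ∎

Finally, we recover the degree formula on which the original proof rests.

**Corollary 6** ([1]). *If $M$ is connected and $k\ge2$, then $\deg\Delta(L^{1-k})=k^d\beta(M)$.*

*Proof.* Here $\phi$ is birational, so $\deg L^{-k}=k^d\deg L^{-1}$ and $\deg E_{L,-k}=k^d\deg E_{L,-1}$. By Theorems 1 and 2(a),
$$\sum_{F\text{ connected}}k^{s_F}\mu^+(M/F)\,\big(\deg\Delta_F-k^{r_F-1}\beta(M|F)\big)=0.$$
By induction on the rank, the terms with $F\neq I$ vanish. Hence so does the term with $F=I$. ∎

## References

1. C. Briand, L. Kayser, J. Weigert, *Polar degrees of matroids*, arXiv:2606.26281.
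2. C. Briand, L. Kayser, J. Weigert, *Splitting the matroid determinant*, arXiv:2609.34382.
3. V. Borovik, C. Briand, *Degenerating discriminants*, arXiv:2607.17966.
4. C. D'Andrea, T. Krick, M. Sombra, *Heights of varieties in multiprojective spaces and arithmetic Nullstellensätze*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
5. H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).
6. P. Dey, P. Görlach, N. Kaihnsa, *Coordinate-wise powers of algebraic varieties*, Beitr. Algebra Geom. 61 (2020).
7. B. Elias, N. Proudfoot, M. Wakefield, *The Kazhdan–Lusztig polynomial of a matroid*, Adv. Math. 299 (2016).
8. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
9. S.-J. Matsubara-Heo, S. Telen, *Principal matroid determinants*, arXiv:2604.24667.
10. H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
11. P. Orlik, H. Terao, *The number of critical points of a product of powers of linear functions*, Invent. Math. 120 (1995).
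12. N. Proudfoot, D. Speyer, *A broken circuit ring*, Beitr. Algebra Geom. 47 (2006).
13. R. Sanyal, B. Sturmfels, C. Vinzant, *The entropic discriminant*, Adv. Math. 244 (2013).
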